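\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
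\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\oX}{\mathring{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Irreducibility of spaces of parabolic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of parabolic reductions of a general principal bundle on a curve of genus at least two, with prescribed degree and Schubert conditions, is irreducible if and only if its expected dimension is positive and stays positive for every larger proper parabolic subgroup. We also describe the irreducible components in all other cases, and deduce a connectedness theorem for Quot and hyperquot schemes of arbitrary vector bundles.
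\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector bundle on a projective curve comes with a collection of varieties, one for each rank and degree, whose points are its subbundles. The degrees in which these varieties are non-empty measure how stable the bundle is. Their point counts over finite fields are coefficients of Eisenstein series, and their compactifications, the Quot schemes, carry the intersection numbers behind the quantum cohomology of Grassmannians. For a principal bundle, subbundles are replaced by reductions of the structure group to a parabolic subgroup, that is, by sections of a bundle of flag varieties. Asking the sections to meet Schubert varieties at given points produces higher genus versions of the intersections studied in Schubert calculus. For a general bundle all these varieties have the expected dimension. This paper is about their irreducible components.

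Let $C$ be a smooth connected projective curve of genus $g\geq 2$ with distinct marked points $c_1,\dots,c_n$, where $n\geq 0$. Let $G$ be a connected reductive group, let $B\subset P$ be a Borel and a parabolic subgroup, and set $X=G/P$. A \emph{flagged bundle} $(E,b)$ is a principal $G$-bundle $E$ on $C$ together with points $b_i\in E_{c_i}/B$. Fix Schubert cells $\oX_{w_1},\dots,\oX_{w_n}$ of $X$; the flag $b_i$ turns $\oX_{w_i}$ into a cell $\oX_{w_i}(b_i)\subset E_{c_i}/P$. A section $\sigma$ of $E/P\to C$ defines a $P$-bundle, whose topological type in $\pi_1(P)$ we call the \emph{degree} of $\sigma$. For $d\in\pi_1(P)$, and $E$ of the topological type determined by $d$, consider the \emph{Gromov--Witten variety}
$$Y=\{\sigma:C\to E/P \text{ a section of degree } d \mid \sigma(c_i)\in\oX_{w_i}(b_i)\text{ for all } i\}.$$

\begin{question}\label{question}
Let $(E,b)$ be general. For which $d$ and $w_1,\dots,w_n$ is $Y$ irreducible?
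\end{question}

In genus zero and for $n=0$, the space of maps of a given degree to $X$ is irreducible whenever it is non-empty \cite{Tho98,KP01}. In higher genus, the irreducibility theorems known to us apply to every bundle, but need $d$ to be sufficiently large. They are due to Harder \cite{Har74} for Borel subgroups, to Popa and Roth \cite{PR03} for Quot schemes and to Holla \cite{Hol02} for all $P$; isotropic and nested Quot schemes are treated in \cite{CCH18,CCH20,RS24}. Cheong, Choe and Hitching \cite{CCH18} ask for a small effective bound on $d$ for semistable symplectic bundles. At the other end of the range of degrees, Oxbury \cite{Oxb00} suggested that the maximal line subbundles of a general vector bundle form a connected variety when there are infinitely many of them.

We answer Question \ref{question} for all groups, degrees and Schubert conditions. For a parabolic subgroup $Q\supseteq P$, let $\oX_{w_i}^Q$ be the image of $\oX_{w_i}$ in $G/Q$. Let $d_Q$ be the degree of the normal bundle of the image in $E/Q$ of a section of degree $d$. The images of $d$ and of the cells define a Gromov--Witten variety $Y_Q$ for $G/Q$, with a map $Y\to Y_Q$. Its expected dimension is
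$$e_Q=d_Q-(g-1)\dim G/Q-\sum_{i=1}^n\codim(\oX_{w_i}^Q,G/Q).$$

\begin{thm}\label{thm:main}
Let $(E,b)$ be general. Then $Y$ is irreducible if and only if $e_Q>0$ for every parabolic subgroup $Q$ with $P\subseteq Q\subsetneq G$.
\end{thm}

Thus, for $P$ maximal, $Y$ is irreducible exactly when its expected dimension is positive. This is false in genus zero, see Example \ref{ex:genus0}. Irreducible varieties are non-empty, so existence of sections is one step of the proof. For $n=0$, that step is due to Hirschowitz in the case of subbundles of a vector bundle (see \cite{RT99}); Lagrangian subbundles are treated in \cite{CH14}, and complete flags in rank three in \cite{HZ26}.

When the inequalities fail, the components are still visible in a larger parabolic subgroup. Note that $e_G=0$.

\begin{thm}[see Theorem \ref{thm:components}]
Let $(E,b)$ be general and assume that $Y$ is non-empty. There is a smallest parabolic subgroup $R\supseteq P$ with $e_R=0$. The set $Y_R$ is finite, and the irreducible components of $Y$ are the fibers of $Y\to Y_R$.
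\end{thm}

In the absence of marked points, we can also say something about bundles that are not general. Following Laumon \cite{Lau88}, a bundle is \emph{very stable} if it has no non-zero nilpotent Higgs field.

\begin{thm}[see Theorem \ref{thm:verystable} and Corollary \ref{cor:hyperquot}]
Assume that $n=0$ and that $e_Q>0$ whenever $P\subseteq Q\subsetneq G$.
\begin{enumerate}
\item The variety $Y$ is irreducible for every very stable bundle $E$.
\item If $G=\GL_r$, the hyperquot scheme compactifying $Y$ is connected for every vector bundle $E$.
\end{enumerate}
\end{thm}

In particular, on a curve of genus at least two, every Quot scheme of positive expected dimension that compactifies a space of subbundles is connected. Part (1) gives the optimal form of the bound requested in \cite{CCH18} for very stable bundles, see Example \ref{ex:isotropic}. We do not obtain a bound valid for all semistable bundles.

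Here is how the proof goes. As in the classical proof of Bertini's theorem \cite{Jou83}, we let $(E,b)$ vary and study pairs of points of $Y$; in Section \ref{sec:prelim} we reduce the problem to the connectedness of the space of pairs. Two sections have a relative position at the generic point of $C$, and a priori each relative position could contribute components. In Section \ref{sec:position} we exclude almost all of them by the following statement, which may be useful elsewhere.

\begin{prop}[see Theorem \ref{thm:position}]
At a general point of any component of the space of pairs, the two parabolic subalgebras defined by the sections span a Lie subalgebra.
\end{prop}

The failure to be a subalgebra is measured by a map of vector bundles, which vanishes for reasons of slope. This type of argument is familiar from Miyaoka's work on foliations \cite{Miy87}; the main point here is to show that the map has no poles. The closest earlier statement that we know is the generic transversality of maximal Lagrangian subbundles proved in \cite[Section 4]{CH14}. In Section \ref{sec:transverse} we show that pairs in general relative position account for a single component. For $n=0$ and $P=B$ this is the connectedness of open zastava spaces \cite{FM99,BFGM02}, and our proof adapts the idea of their factorization to Schubert conditions. Section \ref{sec:reducible} deals with the reducible cases and Section \ref{sec:special} with special bundles.

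We work over $\C$. The word \emph{general} always refers to a dense Zariski open subset.

\section{Preliminaries and plan of the proof}\label{sec:prelim}

In this section we set up the moduli spaces and derive Theorem \ref{thm:main} from three results, which are proved in Sections \ref{sec:position}, \ref{sec:transverse} and \ref{sec:reducible}.

\subsection{Relative positions}

Let $T\subset B$ be a maximal torus. For $x\in X$, let $\fp_x\subset\fg$ be the Lie algebra of the stabilizer of $x$. The group $G$ has finitely many orbits in $X\times X$. The normal space at $(x_1,x_2)$ to the orbit of this point is $\fg/(\fp_{x_1}+\fp_{x_2})$. More precisely, for $a\in\fg$, the vector $(a\cdot x_1,0)$ is tangent to the orbit if and only if $a\in\fp_{x_1}+\fp_{x_2}$. In particular, the open orbit $\Omega$ is defined by the condition $\fp_{x_1}+\fp_{x_2}=\fg$.

\begin{defn}
Two sections of $E/P$ are \emph{transverse} if their values at a general point of $C$ are in relative position $\Omega$.
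\end{defn}

The degrees of two sections of $E/P$ differ by an element of the kernel of $\pi_1(P)\to\pi_1(G)$, which is the free abelian group $\pi_2(X)$. Hence, for fixed $E$, the degree of a section is determined by the degrees of the line bundles attached to the characters of $P$. It also follows that $Y$ does not change when $G$ is replaced by its adjoint group.

\subsection{Flagged bundles and their sections}

For $H$ a parabolic subgroup of a connected reductive group, the stack $\Bun_H$ of $H$-bundles on $C$ is smooth, and its connected components are indexed by $\pi_1(H)$, see \cite{DS95,Hof10}. Let $\sM$ be the stack of flagged bundles of the topological type determined by $d$. Let $\sY$ be the stack of triples $(E,b,\sigma)$ with $\sigma\in Y$. The stack $\sM$ is a $(G/B)^n$-bundle over a component of $\Bun_G$, and $\sY$ is a bundle over a component of $\Bun_P$ whose fiber is a product of $P$-orbits in $G/B$. Both are therefore smooth and irreducible. The forgetful map
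$$\pi:\sY\to\sM$$
is representable and of finite type, with fiber $Y$. We define $\sY_Q$ in the same way for $Q\supseteq P$. Every quasi-compact open substack of $\sM$ is a quotient of a smooth scheme by a connected group, so the usual facts on general fibers and irreducibility apply.

Let $\fg_E$ be the adjoint bundle, and let $\cG\subset\fg_E$ be the subsheaf of sections whose value at each $c_i$ lies in the Borel subalgebra defined by $b_i$. It is a locally free sheaf of Lie algebras. A section $\sigma$ defines subbundles $\fp_\sigma\subseteq\fq_\sigma$ of $\fg_E$, for $Q\supseteq P$. We set $\cP_\sigma=\cG\cap\fp_\sigma$ and $\cQ_\sigma=\cG\cap\fq_\sigma$. These are subbundles of $\cG$. The position of $\sigma(c_i)$ with respect to $b_i$ is constant on $\sY$, so they are defined in families over $\sY$, compatibly with base change.

First order deformations of $(E,b)$ and of $(E,b,\sigma)$ are classified by $H^1(\cG)$ and $H^1(\cP_\sigma)$ respectively, and the differential of $\pi$ is the natural map. Its cokernel is $H^1(\cG/\cP_\sigma)$.

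\begin{lemma}\label{lem:dimension}
Let $Q\supseteq P$ be a parabolic subgroup.
\begin{enumerate}
\item For $(E,b,\sigma)\in\sY$, we have $\chi(\cG/\cQ_\sigma)=e_Q$.
\item For $(E,b)$ general, $Y_Q$ is empty or smooth of pure dimension $e_Q$, and we have $H^1(\cG/\cQ_\sigma)=0$ for all $\sigma\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\cG/\cQ_\sigma$ consists of the sections of the normal bundle $\fg_E/\fq_\sigma$ whose value at each $c_i$ is tangent to the Schubert cell. So (1) is the Riemann--Roch formula. Part (2) follows by generic smoothness of $\sY_Q\to\sM$.
\end{proof}

\subsection{Reduction to pairs}

We do not assume that $\pi$ is dominant. Let $\sW$ be a smooth, quasi-compact and dense open substack of the reduced closure of the image of $\pi$. Then $\sY^\circ=\pi^{-1}(\sW)$ is open and dense in $\sY$. Shrinking $\sW$, we may assume that $\sY^\circ\to\sW$ is smooth and surjective. The \emph{space of pairs} is
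$$\sZ=\sY^\circ\times_{\sW}\sY^\circ.$$
It is a smooth open substack of $\sY\times_\sM\sY$, and both projections $\sZ\to\sY$ are smooth. We write its points as $z=(E,b,\sigma_1,\sigma_2)$.

\begin{lemma}\label{lem:square}
If $\sZ$ is connected, then the general fiber of $\sY^\circ\to\sW$ is irreducible.
\end{lemma}

\begin{proof}
Write $\sW$ as the quotient of a smooth irreducible scheme by a connected group. Let $K$ be the function field of this scheme and let $Y_K$ be the generic fiber, which is smooth and irreducible. Let $K'$ be the algebraic closure of $K$ in the function field of $Y_K$. Since $\sZ$ is smooth and connected, $Y_K\times_KY_K$ is irreducible. It maps onto $\Spec(K'\otimes_KK')$, which forces $K'=K$. Thus $Y_K$ is geometrically irreducible.
\end{proof}

\subsection{Proof of the main theorem}

We will establish the following two properties of the space of pairs.
\begin{enumerate}
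\item[(A)] Each connected component of $\sZ$ determines a parabolic subgroup $Q\supseteq P$ with $e_Q=-\codim(\sW,\sM)$, and its general point is a transverse pair if $Q=G$ (Theorem \ref{thm:position}).
\item[(B)] At most one connected component of $\sZ$ has a transverse pair as its general point (Theorem \ref{thm:transverse}).
\end{enumerate}

\begin{prop}\label{prop:sufficient}
Let $(E,b)$ be general.
\begin{enumerate}
\item If $e_Q\geq 0$ for all $Q\supseteq P$, then $Y$ is non-empty.
\item If $e_Q>0$ whenever $P\subseteq Q\subsetneq G$, then $Y$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
The stack $\sZ$ is non-empty. Under the hypothesis of (1), property (A) gives $\codim(\sW,\sM)=0$, so $\sW$ is open in $\sM$. Under the hypothesis of (2), it also gives $Q=G$ for every component of $\sZ$. By (B), the stack $\sZ$ is connected, and Lemma \ref{lem:square} applies.
\end{proof}

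This is one implication in Theorem \ref{thm:main}. For the other, suppose that $e_Q\leq 0$ for some $Q\neq G$. Theorem \ref{thm:components} shows that $Y$ is then empty or has at least two components.

\section{Relative position of two sections}\label{sec:position}

This section is devoted to property (A), in the following form.

\begin{thm}\label{thm:position}
Let $\sZ_0$ be a connected component of $\sZ$ and let $z=(E,b,\sigma_1,\sigma_2)$ be general in $\sZ_0$. There is a parabolic subgroup $Q$ with $P\subseteq Q\subseteq G$ such that
\begin{enumerate}
\item $\fp_{\sigma_1}+\fp_{\sigma_2}=\fq_{\sigma_1}$ at a general point of $C$;
\item $e_Q=-\codim(\sW,\sM)$.
\end{enumerate}
\end{thm}

Write $\cP_j=\cP_{\sigma_j}$. Let $\cS$ be the saturation of $\cP_1+\cP_2$ in $\cG$, and define vector bundles on $C$ by
$$\cN=\cG/\cS,\qquad \cV_1=\cS/\cP_1,\qquad \cV_2=\cS/\cP_2.$$
We will use two consequences of the generality of $z$.
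\begin{enumerate}
\item[(G1)] Let $O\subset X\times X$ be the relative position of the universal pair of sections on a dense open substack of $C\times\sZ_0$. Then $(c,z)$ lies in this substack for general $c\in C$.
\item[(G2)] Over a neighborhood of $z$ in $\sZ_0$, the bundle $\cS$ extends to a subbundle of the universal bundle $\cG$ which contains the universal bundles $\cP_1$ and $\cP_2$.
\end{enumerate}
To obtain (G2), saturate $\cP_1+\cP_2$ on the smooth stack $C\times\sZ_0$. The quotient is torsion free, so it is locally free away from a closed substack of codimension at least two. This substack does not dominate $\sZ_0$.

\subsection{Deforming a pair}

Let $\C[\eps]$ be the dual numbers. A local section $a$ of $\cG$ defines an automorphism $1+\eps a$ of the trivial first order deformation of $(E,b)$. It preserves the Schubert conditions, and it fixes $\sigma_j$ if $a$ is a section of $\cP_j$.

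\begin{lemma}\label{lem:glue}
Let $\bar a$ be a global section of $\cG/(\cP_1+\cP_2)$, and let $a\in\cG(U)$ be a lift of $\bar a$ over a non-empty affine open subset $U\subset C$. There is a first order deformation of $z$ in $\sZ_0$ whose restriction to $U$ is the trivial deformation of $(E,b)$ equipped with the sections $((1+\eps a)\sigma_1,\sigma_2)$.
\end{lemma}

\begin{proof}
Choose an affine open subset $U'$ with $C=U\cup U'$, and a lift $a'\in\cG(U')$ of $\bar a$. On the affine set $U\cap U'$ we can write $a-a'=y_1+y_2$, with $y_j$ a section of $\cP_j$. The automorphism $1+\eps y_2$ sends $((1+\eps a')\sigma_1,\sigma_2)$ to $((1+\eps a)\sigma_1,\sigma_2)$. Gluing along it gives a deformation of $z$ in $\sY\times_\sM\sY$, and $\sZ_0$ is open in this stack.
\end{proof}

\begin{lemma}\label{lem:cohomology}
We have $H^0(\cN)=0$, $h^1(\cN)=\codim(\sW,\sM)$ and $H^1(\cV_1)=H^1(\cV_2)=0$.
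\end{lemma}

\begin{proof}
The kernel of $\cG/(\cP_1+\cP_2)\to\cN$ is a torsion sheaf, so any $\nu\in H^0(\cN)$ lifts to a global section $\bar a$. Consider the deformation given by Lemma \ref{lem:glue}. The stack $\sZ_0$ is reduced, so by (G1) the vector $(a(c)\cdot\sigma_1(c),0)$ is tangent to $O$ for general $c\in U$. Hence $a$ lies generically in $\cP_1+\cP_2$, and $\nu=0$.

Since $\sY^\circ\to\sW$ is smooth, $H^1(\cP_1)$ and $H^1(\cP_2)$ have the same image $I$ in $H^1(\cG)$, namely the tangent space to $\sW$. The map $\cP_1\oplus\cP_2\to\cS$ has torsion cokernel, so it is surjective on $H^1$. The image of $H^1(\cS)$ in $H^1(\cG)$ is therefore $I$ as well. We get isomorphisms
$$H^1(\cG/\cP_j)\simeq H^1(\cG)/I\simeq H^1(\cN),$$
which give the value of $h^1(\cN)$. Together with $H^0(\cN)=0$ and the exact sequence $0\to\cV_j\to\cG/\cP_j\to\cN\to0$, they also give $H^1(\cV_j)=0$.
\end{proof}

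\subsection{The bracket}

At the generic point of $C$ we have $\cS=\cP_1+\cP_2$. There, an element of $\cV_1$ is the class of some $y_2\in\cP_2$, and an element of $\cV_2$ is the class of some $y_1\in\cP_1$. Set
$$\beta(y_2,y_1)=[y_2,y_1] \bmod \cS.$$
Changing $y_1$ or $y_2$ by an element of $\cP_1\cap\cP_2$ changes the bracket by an element of $\cP_2$ or $\cP_1$. So $\beta$ is a well defined rational map of vector bundles from $\cV_1\otimes\cV_2$ to $\cN$. It could have poles at the points where $\cS\neq\cP_1+\cP_2$.

\begin{lemma}\label{lem:regular}
The map $\beta$ is regular on $C$.
\end{lemma}

\begin{proof}
Let $U\subset C$ be a non-empty affine open subset and let $a\in\cS(U)$. It is enough to show that $\beta(a,-)$ is a regular map $\cV_2|_U\to\cN|_U$. The class of $a$ in the torsion sheaf $\cS/(\cP_1+\cP_2)$ extends by zero to a global section $\bar a$. Consider the deformation given by Lemma \ref{lem:glue}.

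By (G2), it provides a subbundle $\cS_\eps$ of $\cG|_U\otimes\C[\eps]$ which reduces to $\cS|_U$ modulo $\eps$. Such a subbundle is described by a regular homomorphism $\varphi:\cS|_U\to\cN|_U$: a section $y+\eps y'$ lies in $\cS_\eps$ if and only if $y$ lies in $\cS$ and the class of $y'$ is $\varphi(y)$. Moreover, $\cS_\eps$ contains the deformations of $\cP_1$ and $\cP_2$. So it contains $y_1+\eps[a,y_1]$ for $y_1\in\cP_1$, and $y_2$ for $y_2\in\cP_2$. This means that
$$\varphi(y_1)=[a,y_1]\bmod\cS\qquad\text{and}\qquad\varphi(y_2)=0.$$
By the second equality, $\varphi$ factors through $\cV_2|_U$. At the generic point, write $a=a_1+a_2$ with $a_j\in\cP_j$. The first equality becomes $\varphi(y_1)=[a_2,y_1]\bmod\cS$, that is, $\varphi=\beta(a,-)$.
\end{proof}

The next lemma is the only place where we use the assumption $g\geq2$.

\begin{lemma}\label{lem:slope}
The map $\beta$ is zero.
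\end{lemma}

\begin{proof}
We may assume that $\cV_1$, $\cV_2$ and $\cN$ are non-zero. Denote by $\mu_{\min}$ and $\mu_{\max}$ the extreme slopes of the Harder--Narasimhan filtration. By Lemma \ref{lem:cohomology}, every quotient bundle of $\cV_j$ has $H^1=0$, and every subbundle of $\cN$ has $H^0=0$. The Riemann--Roch formula gives $\mu_{\min}(\cV_j)\geq g-1\geq\mu_{\max}(\cN)$. In characteristic zero, a tensor product of semistable bundles is semistable \cite{NS65}. Hence
$$\mu_{\min}(\cV_1\otimes\cV_2)=\mu_{\min}(\cV_1)+\mu_{\min}(\cV_2)\geq 2(g-1)>\mu_{\max}(\cN),$$
and every regular map $\cV_1\otimes\cV_2\to\cN$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:position}]
By Lemma \ref{lem:slope}, for $(x_1,x_2)\in O$ the subspace $\fp_{x_1}+\fp_{x_2}$ is a subalgebra of $\fg$. Take $x_1$ to be the base point of $X$. A subalgebra containing $\fp$ is the Lie algebra of a parabolic subgroup $Q\supseteq P$, which proves (1). The subbundles $\cS$ and $\cQ_{\sigma_1}$ of $\cG$ then agree generically, so they are equal. Lemmas \ref{lem:dimension} and \ref{lem:cohomology} give $e_Q=\chi(\cN)=-\codim(\sW,\sM)$.
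\end{proof}

\section{Transverse pairs}\label{sec:transverse}

We now turn to property (B).

\begin{thm}\label{thm:transverse}
At most one connected component of $\sZ$ has a transverse pair as its general point.
\end{thm}

Let $\sT\subset\sY\times_\sM\sY$ be the open substack of all transverse pairs, on bundles that need not be general. The theorem will follow from a statement on Borel subgroups.

\begin{prop}\label{prop:borel}
If $P=B$, then $\sT$ is empty or irreducible.
\end{prop}

\subsection{Passing to a Borel subgroup}

\begin{proof}[Proof of Theorem \ref{thm:transverse}]
Choose $\tilde d\in\pi_1(B)$ over $d$ such that the line bundles attached to the weights of $\fp/\fb$ have degree at least $2g$. To do so, start from any lift of $d$ and add a large multiple of the sum of the coroots of these weights. For each $i$, take the dense Schubert cell in the inverse image of $\oX_{w_i}$ in $G/B$. Let $\widetilde\sY$ and $\widetilde\sT$ be the stacks defined by these data.

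The fiber of $\widetilde\sY\to\sY$ over $(E,b,\sigma)$ is an open subset of the space of lifts $\tilde\sigma:C\to E/B$ of $\sigma$. These lifts are the sections of a $P/B$-bundle over $C$. By the choice of $\tilde d$, the normal bundle $N$ of $\tilde\sigma$ in this $P/B$-bundle satisfies $H^1(N(-c))=0$ for all $c\in C$. This has two consequences. First, $\widetilde\sY\to\sY$ is smooth, so its image $\sY'$ is open and dense. Second, for a point of $\sY'$ and for any $c\in C$, the values $\tilde\sigma(c)$ of its lifts fill a dense open subset of the fiber $P/B$ over $\sigma(c)$.

Let $\sZ_0$ be a component of $\sZ$ whose general point $(E,b,\sigma_1,\sigma_2)$ is a transverse pair. Both projections $\sZ_0\to\sY$ are smooth, so $\sigma_1$ and $\sigma_2$ define points of $\sY'$. Choose $c$ such that $(\sigma_1(c),\sigma_2(c))$ is in relative position $\Omega$. The open orbit of $G/B\times G/B$ maps onto $\Omega$, so it meets the fiber over $(\sigma_1(c),\sigma_2(c))$ in a dense open subset. We can therefore lift $\sigma_1$ and $\sigma_2$ to a transverse pair. Thus the inverse image of $\sZ_0$ in $\widetilde\sT$ is open and non-empty. By Proposition \ref{prop:borel}, two such open substacks meet.
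\end{proof}

\subsection{Modifying a pair on a disc}

In the rest of this section $P=B$, so that $\Omega\simeq G/T$. The orbits $\Omega_\alpha$ of codimension one in $X\times X$ are indexed by the simple roots, and the complement of $\Omega$ is the union of their closures $D_\alpha$.

We will construct holomorphic families of points of $\sT$. On the compact curve $C$, holomorphic bundles and sections are algebraic, and a holomorphic family is locally induced from an algebraic versal family. So the members of a holomorphic family with connected base lie in one connected component of $\sT$. We write $z\sim z'$ when $z$ and $z'$ lie in the same connected component.

\begin{lemma}\label{lem:disc}
Let $z=(E,b,\sigma_1,\sigma_2)\in\sT$ and let $\Delta\subset C$ be a closed coordinate disc with no marked point on its boundary. Trivialize $E$ near $\Delta$. Let $J\subset\C$ be a compact arc from $0$ to $t_1$, and let $(t,\zeta)\mapsto\gamma_t(\zeta)\in X\times X$ be holomorphic near $J\times\Delta$. Assume that
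\begin{enumerate}
\item $\gamma_0=(\sigma_1,\sigma_2)$;
\item $\gamma_t(\partial\Delta)\subset\Omega$ for $t\in J$;
\item $\gamma_t$ satisfies the Schubert conditions at the marked points in $\Delta$, for all $t$.
\end{enumerate}
Then there is $z'\sim z$ which is given by $\gamma_{t_1}$ on $\Delta$ and is isomorphic to $z$ outside $\Delta$.
\end{lemma}

\begin{proof}
For $x=(x_1,x_2)\in\Omega$, let $U_1$ and $U_2$ be the unipotent radicals of the stabilizers of $x_1$ and $x_2$. The map $U_1\times U_2\to\Omega$ sending $(u_1,u_2)$ to $u_1u_2x$ is an open immersion. Setting $s(x,u_1u_2x)=u_1u_2$ defines a regular map $s$ from a neighborhood of the diagonal of $\Omega\times\Omega$ to $G$, with $s(x,y)x=y$ and $s(x,x)=1$.

By compactness there is $\delta>0$ such that $s(\gamma_{t_0},\gamma_t)$ is defined on a fixed annulus around $\partial\Delta$ whenever $t_0\in J$ and $|t-t_0|<\delta$. Suppose that a point of $\sT$ is given by $\gamma_{t_0}$ on $\Delta$. Replace $\gamma_{t_0}$ by $\gamma_t$, and reglue the bundle along the annulus by $s(\gamma_{t_0},\gamma_t)$. This gives a holomorphic family in $\sT$ over the disc $|t-t_0|<\delta$, which is constant outside $\Delta$. Finitely many such steps lead from $0$ to $t_1$.
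\end{proof}

Near a marked point $c_i$ we always trivialize $E$ so that $b_i$ is the base point of $G/B$. Let $A_i=w_iB^-B/B$, where $B^-$ is the opposite Borel subgroup. Root subgroups give coordinates in which $A_i$ is a vector space and $\oX_{w_i}$ is a linear subspace. So the germs $\gamma:(C,c_i)\to X\times X$ with $\gamma(c_i)\in\oX_{w_i}\times\oX_{w_i}$ form a vector space. Let $m_{i,\alpha}$ be the smallest order of contact of such a germ with $D_\alpha$. We call $\gamma$ \emph{minimal} if its order of contact with $D_\alpha$ is $m_{i,\alpha}$ for every $\alpha$. For $k$ large, this is a non-empty Zariski open condition on the $k$-jet of $\gamma$.

\begin{defn}
A point $z\in\sT$ is \emph{simple} if its germs at the marked points are minimal and if, away from the marked points, $(\sigma_1,\sigma_2)$ meets every $G$-orbit transversally.
\end{defn}

Away from the marked points, a simple pair avoids the orbits of codimension at least two. We say that an unmarked point has \emph{color} $\alpha$ if the pair meets $\Omega_\alpha$ there.

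\begin{lemma}\label{lem:simple}
Every connected component of $\sT$ contains a simple point.
\end{lemma}

\begin{proof}
Let $z\in\sT$. Only finitely many points $c\in C$ are marked or have relative position different from $\Omega$. Choose small disjoint discs centered at these points; we treat them one at a time. On such a disc $\Delta$, the pair is a map $\gamma$ to $A\times A$, where $A$ is a translate of $B^-B/B$, viewed as a vector space. We take $A=A_i$ if $c=c_i$.

Let $V$ be the space of polynomial maps $v:\Delta\to A\times A$ of degree at most $k$, with $k$ large. If $c=c_i$, we also require $v(c)\in\oX_{w_i}\times\oX_{w_i}$. The map $(\zeta,v)\mapsto\gamma(\zeta)+v(\zeta)$ is a submersion wherever $\zeta$ is unmarked. By Sard's theorem, for almost all $v$ the map $\gamma+v$ meets every orbit transversally at the unmarked points. If $c$ is marked, its germ at $c$ is also minimal for almost all $v$. Take such a $v$ small, and apply Lemma \ref{lem:disc} to $\gamma+tv$ with $J=[0,1]$.
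\end{proof}

\begin{lemma}\label{lem:local}
Let $z,z'\in\sT$ be simple. There is $z''\sim z$ such that $z''$ and $z'$ are isomorphic over an analytic neighborhood of each point of $C$.
\end{lemma}

\begin{proof}
A power of $\cO(D_\alpha)$ is equivariantly isomorphic to the exterior product of two line bundles attached to characters of $B$. So the intersection number $m_\alpha$ of $(\sigma_1,\sigma_2)$ with the divisor defined by $D_\alpha$ depends only on $d$. Hence $z$ and $z'$ have the same number $m_\alpha-\sum_im_{i,\alpha}$ of points of color $\alpha$.

We first move the colored points of $z$ to those of $z'$. The space of configurations of distinct colored points in $C\setminus\{c_1,\dots,c_n\}$, with a given number of points of each color, is connected. So it suffices to move one point inside a disc $\Delta$ that contains no other colored or marked point. Identify $\Delta$ with the unit disc, in such a way that the point is to be moved from $0$ to a real number $t_1\in(0,1)$. If $\gamma$ is the pair on $\Delta$, apply Lemma \ref{lem:disc} with $J=[0,t_1]$ to
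$$\gamma_t(\zeta)=\gamma\Big(\frac{\zeta-t}{1-t\zeta}\Big).$$

Next, let $\gamma$ and $\gamma'$ be the germs of $z$ and $z'$ at $c_i$. The germ $\gamma_t=(1-t)\gamma+t\gamma'$ is minimal for all but finitely many $t\in\C$. Choose an arc $J$ from $0$ to $1$ avoiding these values. The orders of contact of $\gamma_t$ with the divisors $D_\alpha$ are constant along $J$. By compactness, there is a disc $\Delta$ centered at $c_i$ with $\gamma_t(\Delta\setminus\{c_i\})\subset\Omega$ for all $t\in J$. Lemma \ref{lem:disc} then replaces $\gamma$ by $\gamma'$ without changing the colored points.

Finally, at a point of color $\alpha$, the two germs cross $\Omega_\alpha$ transversally. Cover $\Omega_\alpha$ by polydiscs in which the complement of $\Omega$ is a coordinate hyperplane contained in $\Omega_\alpha$. If both germs are centered in the same polydisc, the preceding argument applies, with $J$ close to the segment $[0,1]$. Since $\Omega_\alpha$ is connected, the general case follows in finitely many steps. At the remaining points of $C$ both pairs are in relative position $\Omega$, so they are locally isomorphic there.
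\end{proof}

\subsection{Twisting by a torus}

\begin{lemma}\label{lem:twist}
If $z,z'\in\sT$ are isomorphic over an analytic neighborhood of each point of $C$, then $z\sim z'$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset C$ be a non-empty finite set containing the marked points, such that both pairs are in relative position $\Omega$ on $C^\circ=C\setminus\Sigma$. Over $C^\circ$, a $G$-bundle with such a pair of sections is the same thing as a $T$-bundle, namely the one induced by the $B$-bundle $\sigma_1$. Its automorphisms are the maps to $T$. Holomorphic $T$-bundles on the open Riemann surface $C^\circ$ are trivial, so $z$ and $z'$ are isomorphic over $C^\circ$. They are also isomorphic over small disjoint open discs $\Delta_c$ around the points $c\in\Sigma$. Therefore $z'$ is obtained from $z$ by regluing along holomorphic maps
$$\tau_c:\Delta_c\setminus\{c\}\to T.$$

Let $\nu_c\in\pi_1(T)$ be the homotopy class of $\tau_c$. Up to sign, the regluing changes the degree of $\sigma_1$ by $\sum_c\nu_c$, so this sum is zero. Hence some class in $H^1(C^\circ,\pi_1(T))$ takes the value $\nu_c$ on a small loop around $c$, for each $c\in\Sigma$. By the exponential sequence and the vanishing of $H^1(C^\circ,\cO)$, this class comes from a holomorphic map $\tau:C^\circ\to T$. Changing the isomorphism over $C^\circ$ by $\tau$, we may assume that all $\nu_c$ are zero. Then $\tau_c=\exp(\eta_c)$ with $\eta_c$ holomorphic. Regluing $z$ along the maps $\exp(t\eta_c)$, for $t\in\C$, gives a holomorphic family containing $z$ and $z'$.
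\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:borel}]
By Lemmas \ref{lem:simple}, \ref{lem:local} and \ref{lem:twist}, the stack $\sT$ has at most one connected component. At a point of $\sT$, the map $\cP_{\sigma_1}\oplus\cP_{\sigma_2}\to\cG$ has torsion cokernel, so it is surjective on $H^1$. The two maps $\sY\to\sM$ thus meet transversally along $\sT$. Hence $\sT$ is smooth, and the result follows.
\end{proof}

\section{Reducible cases}\label{sec:reducible}

Proposition \ref{prop:sufficient} is now proved for every connected reductive group. Applying it to a Levi factor, we find the components of $Y$ in general, and this completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:components}
Let $(E,b)$ be general. If $e_Q<0$ for some $Q\supseteq P$, then $Y$ is empty. Otherwise, the following hold.
\begin{enumerate}
\item There is a smallest parabolic subgroup $R\supseteq P$ with $e_R=0$.
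\item The set $Y_R$ is finite and non-empty, and every fiber of $Y\to Y_R$ is irreducible.
\item If $R\neq G$, then $Y_R$ has at least two points.
\end{enumerate}
\end{thm}

\begin{proof}
If $e_Q<0$, then $Y_Q$ is empty by Lemma \ref{lem:dimension}, and so is $Y$. Assume that all $e_Q$ are non-negative. By Proposition \ref{prop:sufficient} there is a point $\sigma\in Y$.

(1) By Lemma \ref{lem:dimension} we have $e_Q=h^0(\cG/\cQ_\sigma)$ for all $Q\supseteq P$. For two such subgroups $Q$ and $Q'$, the sheaf $\cG/(\cQ_\sigma\cap\cQ'_\sigma)$ embeds in $\cG/\cQ_\sigma\oplus\cG/\cQ'_\sigma$. So the subgroups with $e_Q=0$ are closed under intersection, and $G$ is one of them.

(2) The variety $Y_R$ is non-empty of dimension $e_R=0$. Let $L$ be the Levi quotient of $R$. A point $y\in\sY_R$ gives an $R$-bundle $F$, hence an $L$-bundle $F_L$. The stabilizer of $b_i$ in the automorphism group of $F_{c_i}$ maps onto a Borel subgroup of the Levi quotient, which gives a flag $\bar b_i$ for $F_L$. The cell $\oX_{w_i}(b_i)$ meets the fiber $F_{c_i}/P$ in a single orbit of this stabilizer, that is, in a Schubert cell for $\bar b_i$. The index of this cell does not depend on $y$. So the fiber of $\sY\to\sY_R$ over $y$ is a Gromov--Witten variety for the flagged $L$-bundle $(F_L,\bar b)$ and the flag variety $R/P$. Its expected dimension for $P\subseteq Q\subsetneq R$ is
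$$\chi(\cR_\sigma/\cQ_\sigma)=e_Q-e_R=e_Q>0.$$

The map $y\mapsto(F_L,\bar b)$ is onto the stack of flagged $L$-bundles of the relevant topological type, because $R\to L$ splits and $R$ acts transitively on the Borel subgroups of $L$. By Proposition \ref{prop:sufficient} applied to $L$, the fiber over $y$ is irreducible for $y$ in a dense open substack of $\sY_R$. Since $\sY_R$ is irreducible and generically finite over $\sM$, this substack contains all of $Y_R$ when $(E,b)$ is general.

(3) We may assume that $G$ is adjoint. Consider the morphism $\delta:\sY_R\to\Pic(C)$ which sends a section of $E/R$ to the determinant of its normal bundle. It is not constant. Indeed, $L$ has a central cocharacter that acts on $\det(\fg/\mathfrak r)$ with some weight $k\neq0$. Twisting an $L$-bundle through this cocharacter by $M\in\Pic^0(C)$ preserves its topological type and multiplies $\delta$ by $M^k$.

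Suppose that $Y_R$ is a single point for general $(E,b)$. Then $\sY_R\to\sM$ is birational, and $\delta$ gives a non-constant rational map from $\sM$ to $\Pic(C)$. Let $c\in C$ be an unmarked point. Since $G$ is semisimple, every $G$-bundle is trivial on $C\setminus\{c\}$ \cite{DS95}. So $\sM$ is covered by the images of countably many varieties $A\times(G/B)^n$, where $A$ is an affine cell of the affine Grassmannian at $c$. As $\C$ is uncountable, one of these rational varieties dominates $\sM$. But every rational map from a rational variety to $\Pic(C)$ is constant, a contradiction.
\end{proof}

\begin{example}
Let $g=3m+1$ and let $E$ be a general vector bundle of rank $3$ and degree $0$. Let $Y$ be the variety of complete flags $E_1\subset E_2\subset E$ with $\deg E_j=-a_j$. The three expected dimensions are $3a_1-6m$, $3a_2-6m$ and $2a_1+2a_2-9m$, and $Y$ is irreducible exactly when all three are positive. Now take $a_1=2m$ and $2a_2>5m$. The bundle $E$ has $3^g$ line subbundles of degree $-2m$, see \cite{Oxb00,Hol04}. Hence $Y$ has exactly $3^g$ components, however large its dimension $2a_2-5m$ is.
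\end{example}

\begin{example}\label{ex:genus0}
Theorem \ref{thm:main} fails in genus zero. Let $G=\Sp_8$, let $X$ be the Lagrangian Grassmannian, of dimension $10$, and take $d=0$. A general bundle on $\mathbb P^1$ is trivial, and its sections of degree $0$ are constant. Impose the three conditions $\dim(H\cap L_i)\geq2$, each of codimension $3$, so that $e_P=1$. A general triple of Lagrangian subspaces $L_i$ consists of the two factors and the diagonal of $V\oplus V$, where the symplectic form is induced by a non-degenerate quadratic form on $V=\C^4$. The solutions are the subspaces $H=U\oplus U$ with $U\subset V$ an isotropic plane. They form two disjoint curves.
\end{example}

In genus one, the inequality in Lemma \ref{lem:slope} is no longer strict, and we do not treat this case.

\section{Special bundles}\label{sec:special}

In this section $n=0$, so that $\sM$ is a component of $\Bun_G$. We transfer the results above from general bundles to very stable bundles and, in a weaker form, to all bundles.

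\subsection{Very stable bundles}

\begin{thm}\label{thm:verystable}
If $E$ is very stable, then $Y$ has the same number of irreducible components as for a general bundle. In particular, Theorem \ref{thm:main} holds for $E$.
\end{thm}

\begin{proof}
Let $S\to\sM$ be a smooth chart around $E$, with $S$ connected. Let $\overline M\to S$ be the relative space of genus $g$ stable maps to the varieties $E_s/P$ with the numerical class of a section of degree $d$. It is proper over $S$, and the maps with irreducible source are the sections of degree $d$.

Let $f:C'\to E/P$ be a point of the fiber over $E$. The curve $C'$ consists of a copy of $C$, on which $f$ is a section $\sigma$, and of rational trees, each attached to $C$ at one point. Let $T_{\rm rel}$ be the relative tangent bundle of $E/P\to C$. By Serre duality, $H^1(C,\sigma^*T_{\rm rel})$ is dual to the space of Higgs fields with values in the Lie algebra of the unipotent radical defined by $\sigma$. This space is zero because $E$ is very stable. On each tree, $f^*T_{\rm rel}$ is globally generated. It follows that $H^1(C',f^*T_{\rm rel})=0$.

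Let $\mathsf C$ be the stack of prestable curves of genus $g$ with a map of degree one to $C$. The vanishing above shows that $\overline M\to S\times\mathsf C$ is smooth at $f$. The stack $\mathsf C$ is smooth and the curve $C$ itself is dense in it, since the Fulton--MacPherson spaces of $C$ \cite{FuM94} form a smooth cover of $\mathsf C$. After shrinking $S$, the map $\overline M\to S$ is therefore smooth and proper, and the sections are dense in each of its fibers. The number of connected components of these fibers is constant on $S$, and it equals the number of irreducible components of $Y$.
\end{proof}

\begin{example}\label{ex:isotropic}
Let $E$ be a very stable $\Sp_{2m}$-bundle. The variety of its isotropic subbundles of rank $k$ and degree $-a$ is irreducible if and only if
$$2(2m-k+1)\,a>k(4m-3k+1)(g-1).$$
For Lagrangian subbundles, the condition is $2a>m(g-1)$.
\end{example}

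\subsection{Arbitrary bundles}

\begin{thm}\label{thm:connected}
Assume that $e_Q>0$ whenever $P\subseteq Q\subsetneq G$. Let $\overline\sY$ be an irreducible stack containing $\sY$ as an open substack, and suppose that $\pi$ extends to a proper representable morphism $\overline\sY\to\sM$. Then every fiber of this morphism is non-empty and connected.
\end{thm}

\begin{proof}
We may assume that $\overline\sY$ is reduced. By the theorem on the dimension of fibers, $Y$ is dense in the general fiber, which is thus irreducible by Theorem \ref{thm:main}. So the finite part of the Stein factorization of $\overline\sY\to\sM$ is birational. It is an isomorphism because $\sM$ is smooth.
\end{proof}

When the derived group of $G$ is simply connected, this applies to Drinfeld's compactifications of $\Bun_P$, see \cite[Section 1.3]{BG02}. For vector bundles it takes the following form. Let $E$ have rank $r_1+\dots+r_k$ and degree $a_1+\dots+a_k$, with all $r_i>0$. The \emph{hyperquot scheme} of type $(r_i,a_i)_{i}$ parametrizes the chains of subsheaves
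$$0=E_0\subset E_1\subset\dots\subset E_k=E$$
such that $E_i/E_{i-1}$ has rank $r_i$ and degree $a_i$. Its expected dimension is
$$\sum_{i<j}\big(r_ia_j-r_ja_i-r_ir_j(g-1)\big).$$

\begin{cor}\label{cor:hyperquot}
Assume that this number is positive, and that it stays positive when some, but not all, of $E_1,\dots,E_{k-1}$ are omitted from the chain. Then the hyperquot scheme is connected for every vector bundle $E$ of the given rank and degree.
\end{cor}

\begin{proof}
The stack of coherent sheaves of given rank and degree on $C$ is smooth and irreducible. Since $\operatorname{Ext}^2$ vanishes on a curve, the stack of filtered sheaves of type $(r_i,a_i)_i$ is an iterated vector bundle stack over a product of such stacks, so it is irreducible. Let $\overline\sY$ be the open substack where the total sheaf $E$ is locally free. It is proper and representable over $\sM$, with the hyperquot schemes as fibers. It contains $\sY$ as the open substack where all $E_i/E_{i-1}$ are locally free. The hypothesis says that $e_Q>0$ whenever $P\subseteq Q\subsetneq G$, so Theorem \ref{thm:connected} applies.
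\end{proof}

\end{document}
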